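\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\newcommand{\highlight}[2]{\begin{quote}\emph{#1}\quad{\small(#2)}\end{quote}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{A lattice point count for maximal T-curves of degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given that a maximal T-curve of degree eight has $19$, $15$, $11$ or $7$ even ovals.
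This theorem of Geiselmann et al.\ (2026) implies that combinatorial patchworking misses some $M$-curves of degree eight.
The tools are the Euler characteristic and Pick's formula, and the triangulation need not be regular.
\end{abstract}

\maketitle

\section{Introduction}

Harnack \cite{Harnack} proved in 1876 that a smooth real plane projective curve of degree $d$ has at most
\[
  M=\tfrac12(d-1)(d-2)+1
\]
real components. Curves with $M$ components are called \emph{maximal}, or \emph{$M$-curves}, and Hilbert's 16th problem asks how their components can be arranged.
For even $d$ every component is an oval. It is \emph{even} or \emph{odd} according to the number of ovals surrounding it, and $p$ and $n$ count the even and the odd ovals.

Viro's combinatorial patchworking \cite{Viro84} builds curves, called \emph{T-curves}, from triangulations with signed vertices.
Itenberg \cite[\S7]{Itenberg95} found that it misses some isotopy types in large degree, and Itenberg and Viro \cite[p.~22]{IV} asked what happens in degrees seven and eight.
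Geiselmann, Joswig, Kastner, Mundinger, Pokutta, Spiegel, Wack and Zimmer \cite{Limits} settled degree seven by explicit constructions, which we do not revisit. They settled degree eight by an obstruction \cite[Theorem~21 and Corollary~22]{Limits}, and this note gives a simpler proof of that result.
\highlight{A maximal T-curve of degree eight has $(p,n)=(19,3)$, $(15,7)$, $(11,11)$ or $(7,15)$. Hence some $M$-curves of degree eight are not isotopic to any T-curve of that degree.}{Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

The proof in \cite{Limits} rests on two theorems from the thesis of Haas \cite[Theorems 7.3.0.10 and 10.6.0.5]{Haas97}.
The first obtains every maximal T-curve from Harnack's curve by twisting along certain paths, called splits. The second says that the so-called even splits do not affect $(p,n)$.
The odd splits that change $(p,n)$ are then classified, and their combinations are analyzed.
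A second proof is the computer enumeration by Geiselmann, Joswig, Kastner and Wack \cite{Enumeration}, which also builds on Haas' theory.
According to \cite{Limits}, Demory obtained the non-realizability independently; we have not seen his argument.

Our proof assumes neither of Haas' theorems, and it never locates an oval.
We compute $p-n$ as an Euler characteristic, by a formula that holds for all T-curves of even degree and in which even splits do not appear.
For a maximal curve, Pick's formula turns this into a count of the lattice points inside certain triangles, the \emph{caps}.
One observation then replaces the classification of splits and of their combinations.
\highlight{In degree eight, at least three odd interior lattice points lie inside no cap.}{Lemma~\ref{lem:free}}

Several ingredients are borrowed, although all are proved below.
Computing Euler characteristics by counting reflected copies of simplices is a technique of Itenberg \cite{Itenberg95,Itenberg97}.
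Lemma~\ref{lem:haas} is the necessity half of Haas' maximality criterion; see also \cite{BBR} and \cite[Theorem~7.5]{RS}. We derive it from his T-filling \cite{Haas99}.
The caps are the zones surrounded by odd splits in \cite{Limits}, and the number $m(Z)$ below occurs in the proof of \cite[Lemma~18]{Limits}.
We know \cite{Haas97} only through later accounts, and we claim no priority for the statements in Sections~\ref{sec:viro} and~\ref{sec:maximal}.

\subsection*{Outline}
Section~\ref{sec:viro} recalls patchworking and computes the Euler characteristic.
Section~\ref{sec:maximal} constructs the caps of a maximal T-curve and counts their lattice points.
Section~\ref{sec:eight} proves the theorem, and Section~\ref{sec:outlook} closes with a question.

\section{Viro's patchworking}\label{sec:viro}

Throughout, the degree $d=2k$ is even, $\Delta=\conv\{(0,0),(d,0),(0,d)\}$ and $A=\Delta\cap\ZZ^2$.
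The \emph{parity} of a lattice point is its class in $\FF_2^2$. The point is \emph{even} if its parity is $(0,0)$, and \emph{odd} otherwise.
The six symmetries of $\Delta$, which permute $x$, $y$ and $d-x-y$, preserve the lattice and the set of even points.

\subsection{Combinatorial patchworking}
Fix a sign distribution $\sigma:A\to\FF_2$ and a triangulation $\cT$ of $\Delta$ with vertex set $A$.
Such a triangulation is \emph{unimodular}: its triangles have area $\frac12$.
In particular, the three vertices of a triangle have distinct parities.

For $s\in\FF_2^2$, the \emph{copy} $u^s=((-1)^{s_1}x,(-1)^{s_2}y)$ of $u=(x,y)\in A$ receives the sign $\sigma(u)+\langle s,u\rangle$.
The four copies of $\cT$ triangulate a square. Identifying antipodal boundary points gives a cell decomposition $\cS$ of $\RP^2$, and the signs descend to $\cS$ since $d$ is even.
A point of $\Delta$ has four copies in $\cS$ if it is interior, one if it is a corner, and two otherwise.

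In each triangle of $\cS$ that carries both signs, one vertex differs from the other two. We \emph{cut off} that vertex by the segment joining the midpoints of its two edges.
These segments form the \emph{T-curve} $\cC=\cC(\cT,\sigma)$, which is \emph{maximal} if it has $M$ components.
For regular $\cT$ it is isotopic to an algebraic curve of degree $d$ \cite{Viro84}; we do not assume regularity.

The curve divides $\RP^2$ into two compact surfaces $B_0$ and $B_1$, where $B_i$ contains the vertices of sign $i$.
One of them consists of $p$ disks with $n$ holes in total. Therefore
\begin{equation}\label{eq:halves}
  \{\chi(B_0),\chi(B_1)\}=\{p-n,\ 1-p+n\}\enspace.
\end{equation}

\subsection{Local Harnack signs}
Let $\tau$ be a triangle of $\cT$.
Its three parities are affinely independent over $\FF_2$.
Hence exactly one copy of $\tau$ is \emph{pure}, meaning that its vertices all have the same sign, and each vertex of $\tau$ is cut off in exactly one copy.

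There is a unique function $\eta_\tau:\FF_2^2\to\FF_2$ that agrees with $\sigma$ at the parities of the vertices of $\tau$ and whose four values sum to $1$.
We call $h(\tau)=\eta_\tau(0,0)$ the \emph{color} of $\tau$, and we regard it as the integer $0$ or $1$.
The signs on $\tau^s$ are given by $\eta_\tau+\langle s,\cdot\rangle$.
The values of this function also sum to $1$, so it takes one value at a single \emph{exceptional} parity and the other value at the remaining three.
The exceptional parity is that of the vertex cut off in $\tau^s$ or, if $\tau^s$ is pure, the parity missing from $\tau$.
This has two consequences.
\begin{itemize}
\item If $\tau$ has an even vertex $v$, then its pure copy has sign $\sigma(v)=h(\tau)$.
\item If $\tau$ has no even vertex, then its pure copy has sign $1-h(\tau)$.
\end{itemize}

An edge shared by two triangles $\tau,\tau'$ of $\cT$ is \emph{twisted} if $\eta_\tau\neq\eta_{\tau'}$, and it is a \emph{wall} if $h(\tau)\neq h(\tau')$.
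The two functions agree at the two parities of the edge and have the same sum.
So, across a twisted edge, they differ at exactly the other two parities.
Thus \emph{the walls are the twisted edges with two odd endpoints}.

\subsection{The Euler characteristic}
Let $t_i$ be the number of triangles of $\cT$ of color $i$, and let $e_i$ be the number of even vertices of $\cS$ of sign $i$.

\begin{lemma}\label{lem:euler}
Every T-curve of degree $2k$ satisfies $\chi(B_1)=k^2-t_1+e_1$.
\end{lemma}

\begin{proof}
The surface $B_i$ deformation retracts onto the union of the pure cells of sign $i$.
So $\chi(B_0)-\chi(B_1)$ is the sum of $(-1)^{\text{dimension}+\text{sign}}$ over all pure cells of $\cS$.

For an odd vertex, or an edge with two odd endpoints, some $s$ satisfies $\langle s,u\rangle=1$ at each of its vertices $u$.
This reflection pairs its pure copies of sign $0$ with those of sign $1$, so they cancel.
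The even vertices contribute $e_0-e_1$.

An edge of $\cT$ at an even vertex $v$ has two pure copies, or just one if it lies in $\partial\Delta$, and they have sign $\sigma(v)$.
Assign one of them to each triangle of $\cT$ containing the edge.
A triangle $\tau$ at $v$ now accounts for two pure edges and one pure triangle, all of sign $h(\tau)$, and so contributes $-(-1)^{h(\tau)}$.
A triangle without an even vertex contributes $-(-1)^{h(\tau)}$ too, through its pure copy. Hence
\[
  \chi(B_0)-\chi(B_1)=(e_0-e_1)-(t_0-t_1)\enspace.
\]
Now substitute $\chi(B_0)+\chi(B_1)=1$, $e_0+e_1=2k^2+1$ and $t_0+t_1=4k^2$.
\end{proof}

\section{Walls and caps}\label{sec:maximal}

From now on $\cC$ is maximal.

\subsection{Twisted edges}

\begin{lemma}[Haas]\label{lem:haas}
Let $u$ be an interior lattice point of $\Delta$.
Every twisted edge at $u$ ends on $\partial\Delta$.
For each parity, the number of twisted edges from $u$ to points of that parity is even.
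\end{lemma}

\begin{proof}
Truncate the three corners of each triangle $\tau$ of $\cT$ to obtain a hexagon.
The new side at a vertex of $\tau$ represents the segment of $\cC$ that cuts off this vertex in a copy of $\tau$.
Glue the hexagons along the interior edges of $\cT$, reversing the gluing at each twisted edge. This gives a connected surface $F$.

The boundary of $F$ is homeomorphic to $\cC$.
Indeed, let $\tau$ and $\tau'$ share the edge $vw$, and let $v$ be cut off in $\tau^s$.
That segment continues into $(\tau')^s$, where it cuts off $v$ or $w$.
It cuts off $v$ exactly when the two exceptional parities agree, that is, when $\eta_\tau=\eta_{\tau'}$.
If instead $vw\subset\partial\Delta$, then only one copy of $vw$ in $\cS$ carries both signs. The segments cutting off $v$ and $w$ meet there, and in $\partial F$ they are joined by the unglued side.

Since $\Delta$ has $M-1$ interior lattice points, Euler's formula gives
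\[
  \chi(F)=\#\{\text{triangles}\}-\#\{\text{interior edges}\}=2-M\enspace.
\]
Attaching disks to the $M$ boundary circles therefore turns $F$ into a sphere.

In each hexagon at $u$, join the midpoints of the two sides that come from edges at $u$. This yields a loop $\ell_u$ in $F$.
If $uv$ were a twisted edge with $v$ interior, then $\ell_u$ and $\ell_v$ would meet only at the midpoint of $uv$, and the reversed gluing would make them cross there.
This cannot happen on a sphere.

Let $n_\alpha,n_\beta,n_\gamma$ count the twisted edges from $u$ to the three parities $\alpha,\beta,\gamma$ other than its own.
Each twisted gluing along $\ell_u$ reverses the orientation inherited from the plane. As $F$ is orientable, $n_\alpha+n_\beta+n_\gamma$ is even.
As $\tau$ goes once around $u$, the value $\eta_\tau(\alpha)$ changes $n_\beta+n_\gamma$ times, so this number is even as well.
Hence $n_\alpha$ is even, and likewise $n_\beta$ and $n_\gamma$.
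\end{proof}

\subsection{Caps}
The corners of $\Delta$ are even, and the odd points on its three sides have the parities $(1,0)$, $(0,1)$ and $(1,1)$, one parity for each side.
A wall with both endpoints on $\partial\Delta$ thus joins two different sides. It cuts off a triangle at a corner, which we call a \emph{corner cap}.

By Lemma~\ref{lem:haas}, every other wall joins an interior point $u$ to a side, and the number of walls from $u$ to that side is even.
Order them along the side, and pair the first with the second, the third with the fourth, and so on.
Each pair bounds a triangle with \emph{apex} $u$ and \emph{base} on that side, which we call a \emph{side cap}.

Every cap is a union of triangles of $\cT$, and every wall bounds exactly one cap.
No wall leaves the apex of a side cap between its two walls, so the color just inside these two walls is the same.
Consequently, each cap $Z$ has a number $\epsilon_Z=\pm1$ by which $h$ jumps whenever we enter $Z$.
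There is thus a constant $c$ such that
\begin{equation}\label{eq:caps}
  h(\tau)=c+\sum_{Z\supseteq\tau}\epsilon_Z\qquad\text{for all triangles $\tau$ of $\cT$}\enspace,
\end{equation}
because $h$ and the sum jump equally across every edge.

For a cap $Z$, let $t(Z)$ be the number of its triangles, and let $e(Z)$ be the number of vertices of $\cS$ that are copies of even points of $Z$.
Let $m(Z)$ be the number of odd lattice points in $\interior Z$ minus the number of even ones.

\begin{lemma}\label{lem:pick}
For every cap $Z$ we have $t(Z)-e(Z)=2m(Z)$, and $m(Z)$ is divisible by four.
\end{lemma}

\begin{proof}
Up to symmetry, $Z$ has vertices $(a,0)$, $(b,0)$ and $(x,y)$, with $a<b$ and with $b$ and $y$ odd.
Here $a$ is odd for a side cap, and $a=x=0$ for a corner cap.
Suppose $Z$ has $L$ lattice points on its boundary and $I$ in its interior, and that $E$ of the latter are even.
Pick's formula says $t(Z)=2I+L-2$.
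The even boundary points have $b-a$ copies in total for a side cap, and $b+y-1$ for a corner cap. In both cases this equals $L-2$.
Hence $t(Z)-e(Z)=2I-4E=2m(Z)$.

For a corner cap, replacing $a=0$ by $a=1$ loses no interior lattice point, and $m(Z)=0$ if $b=1$.
So for the second claim we may assume that $a$ is odd and that $x-a$ and $x-b$ are coprime to $y=2r+1$.
Then $I=r(b-a)$ by Pick's formula.
The even interior points are the points $(2i,2j)$ with $1\le j\le r$ and
\[
  \frac a2+\frac{j(x-a)}{y}<i<\frac b2+\frac{j(x-b)}{y}\enspace.
\]
Neither bound is an integer.
Write $[z]$ for the integer nearest to $z$, and put $N(q)=\sum_{j=1}^r[jq/y]$.
Then $E=\frac12r(b-a)+N(x-b)-N(x-a)$, and so
\[
  m(Z)=2\bigl(N(x-a)-N(x-b)\bigr)\enspace.
\]
If $q$ is coprime to $y$, the remainders $jq-y[jq/y]$ have the absolute values $1,\dots,r$ in some order, as in Gauss' lemma on quadratic residues.
Adding them modulo two gives $N(q)\equiv(q-1)(1+\dots+r)$.
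Since $x-a\equiv x-b\pmod 2$, the difference $N(x-a)-N(x-b)$ is even.
\end{proof}

\section{Curves of degree eight}\label{sec:eight}

Now let $d=8$. Then $M=22$, and $\Delta$ has $18$ odd and $3$ even interior lattice points.
We call an interior lattice point \emph{free} if it lies in the interior of no cap.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.4]
\foreach \xa/\yb/\px/\py/\sh in {3/5/1/4/0, 3/7/1/5/10, 5/7/3/3/20}{
  \begin{scope}[shift={(\sh,0)}]
    \fill[black!15] (0,0)--(\xa,0)--(0,\yb)--cycle;
    \draw (0,0)--(8,0)--(0,8)--cycle;
    \draw[thick] (\xa,0)--(0,\yb);
    \foreach \i in {0,...,8}{
      \pgfmathtruncatemacro{\jmax}{8-\i}
      \foreach \j in {0,...,\jmax}{\fill (\i,\j) circle (2pt);}}
    \draw[thick] (\px,\py) circle (9pt);
  \end{scope}}
\end{tikzpicture}
\caption{If the shaded cap is the largest corner cap at the origin, then the circled point is free.}
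\label{fig:free}
\end{figure}

\begin{lemma}\label{lem:free}
At least three odd points are free.
\end{lemma}

\begin{proof}
Consider the set of odd points
\[
  W=\{(1,1),\ (1,4),\ (4,1),\ (1,5),\ (5,1),\ (3,3)\}\enspace.
\]
Its three images under the powers of the rotation $(x,y)\mapsto(y,8-x-y)$ are pairwise disjoint.
By symmetry, it suffices to find a free point in $W$.

Suppose that $(1,1)$ is not free.
A cap with $(1,1)$ in its interior meets both coordinate axes, and the only caps meeting both axes are the corner caps at the origin.
These are nested, since walls do not cross.
Let $Z$ be the largest one, and let its wall join $(a,0)$ to $(0,b)$.
The numbers $a$ and $b$ are odd, coprime and at least three.
As $W$ is symmetric in $x$ and $y$, we may assume that $(a,b)$ is $(3,5)$, $(3,7)$ or $(5,7)$; see Figure~\ref{fig:free}.

First let $b=7$, and let $\tau$ be the triangle of $\cT$ on the outer side of the wall.
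A cap containing $\tau$ would meet both axes and be larger than $Z$, so there is none.
By unimodularity, the third vertex of $\tau$ satisfies $7x+ay=7a+1$.
The only solution in $A$ is $(1,5)$ for $a=3$, and $(3,3)$ for $a=5$. This point is free.

Now let $(a,b)=(3,5)$, and suppose that $(1,4)$ lies in the interior of a cap $Z'$.
Then $Z'$ meets the $y$-axis, and it is not a corner cap at the origin because $(1,4)\notin Z$.
So $Z'$ has vertices $(0,b')$, $(0,b'')$ and $(x,y)$, where $b'<b''$, the numbers $b'$ and $x$ are odd, $x\geq3$ and $y\geq1$.
Its lower wall, from $(0,b')$ to $(x,y)\notin Z$, cannot cross the wall of $Z$, so $b'\in\{5,7\}$.
It passes below $(1,4)$, so
\[
  b'-\frac{b'-y}{x}<4\enspace.
\]
This forces $b'=5$ and $(x,y)=(3,1)$. Thus $Z'$ is a side cap, and $b''=7$.
But the segment from $(0,7)$ to $(3,1)$ passes through $(1,5)$, so it is not an edge of $\cT$.
This contradiction shows that $(1,4)$ is free.
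\end{proof}

\begin{theorem}[Geiselmann et al.]\label{thm:main}
Let $\cC(\cT,\sigma)$ be a maximal T-curve of degree eight, where $\cT$ need not be regular. Then
\[
  (p,n)\in\{(19,3),\ (15,7),\ (11,11),\ (7,15)\}\enspace.
\]
\end{theorem}

\begin{proof}
For each interior lattice point $u$, choose a triangle $\tau_u$ of $\cT$ that contains an initial piece of the segment from $u$ to the origin.
If $u$ lies on the boundary of a cap, then it is the apex of a side cap. That cap does not contain $\tau_u$, since its base avoids the origin.
Hence $\tau_u\subseteq Z$ if and only if $u\in\interior Z$.
By \eqref{eq:caps} we get $h(\tau_u)=c$ at each free point, and so $c\in\{0,1\}$ by Lemma~\ref{lem:free}.
Reversing all signs keeps the curve and the caps and exchanges the colors. We may thus assume $c=0$.

Put $m=\sum_Z\epsilon_Z\,m(Z)$, which is divisible by four by Lemma~\ref{lem:pick}.
Summing \eqref{eq:caps} over the triangles $\tau_u$ gives
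\[
  m=\sum_{u\text{ odd}}h(\tau_u)-\sum_{u\text{ even}}h(\tau_u)\enspace.
\]
The first sum has $18$ terms, at least three of which vanish by Lemma~\ref{lem:free}. The second has three terms.
So $-3\le m\le15$, and therefore $m\in\{0,4,8,12\}$.

Summing \eqref{eq:caps} over all triangles gives $t_1=\sum_Z\epsilon_Z\,t(Z)$.
An even point $v$ lies on no wall, so \eqref{eq:caps}, applied to any triangle at $v$, reads $\sigma(v)=\sum_{Z\ni v}\epsilon_Z$.
Hence $e_1=\sum_Z\epsilon_Z\,e(Z)$, and Lemmas~\ref{lem:euler} and~\ref{lem:pick} yield $\chi(B_1)=16-2m$.
Since $p+n=22$, the only even number in \eqref{eq:halves} is $p-n$.
Thus $p-n=16-2m$, that is, $(p,n)=(19-m,3+m)$.
\end{proof}

\begin{corollary}\label{cor:main}
Some $M$-curves of degree eight are not isotopic to any T-curve of degree eight.
\end{corollary}

\begin{proof}
By Viro \cite{Viro80}, there is a smooth real algebraic curve of degree eight with $22$ ovals and $(p,n)=(3,19)$.
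This pair is an isotopy invariant, and Theorem~\ref{thm:main} excludes it.
\end{proof}

\section{Concluding remarks}\label{sec:outlook}

Like the proof in \cite{Limits}, ours does not use the Gudkov--Rokhlin congruence $p-n\equiv k^2\pmod 8$.
For regular $\cT$, that congruence could replace the second half of Lemma~\ref{lem:pick}.

Demory \cite[Theorem~5.1]{Demory} showed that in even degree a maximal curve patchworked from any lattice triangulation is isotopic to one patchworked from a unimodular triangulation.
So Theorem~\ref{thm:main} holds without unimodularity, too.

The enumeration in \cite{Enumeration} excludes $39$ further maximal isotopy types of degree eight, whose pairs $(p,n)$ are allowed by Theorem~\ref{thm:main}.
The Euler characteristic alone cannot detect these.

\begin{question}
Can the position of the free points be used to exclude these $39$ types without a computer?
\end{question}

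\end{document}
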